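\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathbf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}.}
{\hspace*{\fill}\rule{1ex}{1.4ex}\par\smallskip}

\title{A short proof of the percolation threshold for sparse random
graphs with given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fountoulakis determined the critical probabilities of bond and site
percolation on a sparse random graph with a given degree sequence, and
showed that they are equal. We give a short and self-contained proof of
this theorem, without its restriction on the maximum degree. We work
directly with the random simple graph and treat the two processes
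together. The only property of the graph that we use is an upper bound
on the conditional probability of an edge. Each side of the threshold
follows from it by one application of Markov's inequality.
\end{abstract}

\section{Introduction}

In a percolation process one discards edges or vertices of a graph at
random and asks whether the remainder is still connected on a large
scale. For a graph on $n$ vertices, this usually means that there is a
\emph{giant component}, that is, a component whose order is linear in
$n$. Erd\H{o}s and R\'enyi~\cite{ER} found the point at which such a
component appears in a random subgraph of the complete graph, and
Goerdt~\cite{Goe} did so for a random regular graph. For a random graph
with a general degree sequence, the critical probability was predicted
in the physics literature~\cite{CNSW,CEbAH} and established by
Fountoulakis~\cite{F}; see also Britton, Janson and
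Martin-L\"of~\cite{BJM}. The purpose of this paper is to give an
elementary proof of that result.

We use the setting of~\cite{F}. For each $n$, let
$\dd(n)=(d_1,\ldots,d_n)$ be the degree sequence of some simple graph on
$V_n=\{1,\ldots,n\}$, and let $G_n$ be chosen uniformly among all such
graphs. Write $2M=\sum_v d_v$ and $\Delta=\max_v d_v$, and let $D_i(n)$
count the vertices of degree $i$. The \emph{asymptotic degree sequence}
$(\dd(n))_n$ is called \emph{sparse} if $D_i(n)/n\to\la_i$ for every
$i\geq0$, where $\sum_i\la_i=1$, and
\begin{equation}\label{sparse}
\lim_{n\to\infty}\frac1n\sum_{i\geq1}i(i-2)D_i(n)
=\sum_{i\geq1}i(i-2)\la_i<\infty .
\end{equation}
Its generating function is $L(s)=\sum_i\la_is^i$. By (\ref{sparse}), the
left derivatives $L'(1)=\sum_i i\la_i$ and $L''(1)=\sum_i i(i-1)\la_i$
are finite.

Given $\alpha,\beta\in[0,1]$, retain each vertex of $G_n$ with
probability $\alpha$ and each edge with probability $\beta$, all
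independently. Let $G'(n)$ be the graph on $V_n$ formed by the retained
edges whose two ends are also retained, and let $L_1$ be a largest
component of $G'(n)$. We set $p=\alpha\beta$ throughout. The case
$\alpha=1$ is \emph{bond percolation} and the case $\beta=1$ is
\emph{site percolation}. In these two cases respectively, $p_c^{bond}$
and $p_c^{site}$ denote the supremum of those $p\in[0,1]$ for which
$|L_1|/n\to0$ in probability.

\begin{theorem}\label{main}
For every sparse asymptotic degree sequence with $L''(1)>L'(1)$,
\[
p_c^{bond}=p_c^{site}=\frac{L'(1)}{L''(1)} .
\]
In both processes, for each $p$ above this value there is an $\eps>0$
such that $|L_1|>\eps n$ with probability $1-o(1)$.
\end{theorem}

This is Theorem~1.1 of~\cite{F}, except that the hypothesis
$\Delta\leq n^{1/9}$ made there is not needed. It is an immediate
consequence of the following statement, in which $\alpha$ and $\beta$
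matter only through their product.

\begin{theorem}\label{mixed}
Fix a sparse asymptotic degree sequence with $L'(1)>0$, and fix
$\alpha,\beta\in[0,1]$.
\begin{itemize}
\item[(i)] If $pL''(1)<L'(1)$, then
$\p[\,|L_1|>n^{2/3}\,]=O(n^{-1/3})$.
\item[(ii)] If $pL''(1)>L'(1)$, then there are $\eps,c>0$ such that
$\p[\,|L_1|\leq\eps n\,]\leq e^{-cn}$ for all large $n$.
\end{itemize}
\end{theorem}

Several proofs of the threshold are known. The one in~\cite{F} passes to
a random multigraph, determines its degree sequence after percolation,
and applies the giant component criterion of Molloy and Reed~\cite{MR}.
It returns to simple graphs through the enumeration formula
of~\cite{MW}. Janson~\cite{J1} shortened the reduction by splitting
vertices instead of deleting them. His proof still needs the giant
component theorem, in the form given by Janson and Luczak~\cite{JL}, and
a lower bound on the probability that the multigraph is
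simple~\cite{J2}. The arguments in~\cite{BJM} and in Bollob\'as and
Riordan~\cite{BR} rest on approximation by a branching process. These
last three proofs also give the asymptotic order of the giant component,
which we do not determine. Closest in method to the present paper are
Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} and, for bond
percolation, Fountoulakis, Joos and Perarnau~\cite{FJP}. They explore the
simple graph itself by means of switchings. They allow much more general
degree sequences, at the cost of a long analysis with concentration
estimates and a separate treatment of large degrees.

Our proof needs no multigraph, percolated degree sequence, coupling with
a branching process or concentration theorem. Nor does it assume the
Molloy--Reed criterion, which comes out as the case $p=1$ of
Theorem~\ref{mixed}. The individual tools are not new.
Lemma~\ref{switch} is a version of a switching bound of
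McKay~\cite{McK}; see also Gao and Ohapkin~\cite{GO}. Paths were counted
by Janson~\cite[Section~5]{J3} to bound the components of the
subcritical multigraph. The exploration in Section~\ref{super} is a
variant of that of~\cite{MR}, and, as in Krivelevich and
Sudakov~\cite{KS}, we follow it only for a small linear number of steps.
The weight $s^X$ that we attach to it is the classical one from the
gambler's ruin and extinction problems. The simplification comes from
the way these fit together: an \emph{upper} bound on edge probabilities
turns out to be enough on \emph{both} sides of the threshold.

\subsection{Theorem~\ref{main} and power-law graphs}\label{power}

Suppose that $\la_k$ is proportional to $k^{-\gamma}$ for $k\geq1$. For a
sparse sequence with $\gamma>3$ and $\zeta(\gamma-2)>2\zeta(\gamma-1)$,
Theorem~\ref{main} gives the formula
\[
p_c^{bond}=p_c^{site}
=\frac{\zeta(\gamma-1)}{\zeta(\gamma-2)-\zeta(\gamma-1)}
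\]
of~\cite{F}. It now applies also when $\Delta$ has its natural order
$n^{1/(\gamma-1)}$. For $2<\gamma\leq3$ we have $L''(1)=\infty$, and it
was asked in~\cite{F} whether the critical probabilities vanish in this
case. It is now known that they do, provided that $2M/n\to L'(1)$;
see~\cite{J1,BR}. The remark that ends Section~\ref{super} shows that
our argument gives this too.

\section{Definitions and sketch of the proof}\label{defs}

Following~\cite{BC,B}, we give each vertex $v$ a set of $d_v$
\emph{points}, and we fix an order on the $2M$ points. A perfect matching
of the points defines a graph on $V_n$ in which each pair $xy$ becomes an
edge between the vertices of $x$ and $y$. We call the matching
\emph{simple} if this produces no loop and no multiple edge. Let $\pi$ be
uniformly distributed over the simple matchings. Every simple graph with
degree sequence $\dd(n)$ comes from exactly $\prod_v d_v!$ of them, so we
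may take $G_n$ to be the graph of $\pi$.

To carry out the percolation, we give each vertex a coin with success
probability $\alpha$ and each pair of points a coin with success
probability $\beta$. The coins are independent of one another and of
$\pi$. A pair $xy\in\pi$ gives an edge of $G'(n)$ exactly when its own
coin and the coins of its two vertices all succeed.

The plan is as follows. Lemma~\ref{switch} below says that, as long as
few pairs of $\pi$ are known, no further pair has probability much above
$1/(2M)$. In Section~\ref{sub} we deduce that below the threshold $G'(n)$
has too few paths to contain a large component. In Section~\ref{super} we
explore $G'(n)$ so that all unexplored points of the vertices we have
accepted lie in one component. If $X$ is the number of these points, then
above the threshold $\ex[s^X]$ becomes exponentially small for a suitable
$s<1$, and this forces a giant component. In both sections we bound the
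expectation of a non-negative quantity from above, which is why we never
need a lower bound on the probability of a pair.

We first record what (\ref{sparse}) says about the degrees.

\begin{lemma}\label{degrees}
We have $\Delta^2=o(n)$. Moreover, if $0\leq f(i)\leq i^2$ for all $i$,
then $\frac1n\sum_v f(d_v)\to\sum_i f(i)\la_i$.
\end{lemma}
\begin{proof}
Fix $K\geq2$ and remove the terms with $i\leq K$ from both sides of
(\ref{sparse}). Since $i^2\leq3i(i-2)$ for $i\geq3$, we get
\[
\limsup_{n\to\infty}\frac1n\sum_{v:\,d_v>K}d_v^2
\leq3\sum_{i>K}i(i-2)\la_i ,
\]
and the right-hand side tends to $0$ as $K\to\infty$. Both claims follow,
because $\Delta^2\leq K^2+\sum_{v:\,d_v>K}d_v^2$ and
$\frac1n\sum_{v:\,d_v\leq K}f(d_v)\to\sum_{i\leq K}f(i)\la_i$.
\end{proof}

In particular, $2M/n\to L'(1)$, and there is a constant $B$ with
$\sum_v d_v^2\leq Bn$ for all $n$. By the Cauchy--Schwarz inequality,
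\begin{equation}\label{CS}
\mbox{any set of at most $\theta n$ vertices has at most
$n\sqrt{\theta B}$ points.}
\end{equation}

The next lemma is all that we need to know about $\pi$.

\begin{lemma}\label{switch}
Let $F$ be a set of $t$ pairs with $\p[F\subseteq\pi]>0$, and let $x,y$
be distinct points not covered by $F$. If $2M-2t-4\Delta^2>0$, then
\[
\p[\,xy\in\pi\mid F\subseteq\pi\,]\leq\frac1{2M-2t-4\Delta^2}.
\]
\end{lemma}
\begin{proof}
Let $u$ and $v$ be the vertices of $x$ and $y$, and let $m$ be a simple
matching containing $F$ and $xy$. Among the $2M-2t$ ordered pairs $(a,b)$
with $ab\in m\setminus F$, discard those in which $a$ belongs to $u$ or
to a neighbour of $u$, and those in which $b$ belongs to $v$ or to a
neighbour of $v$. A vertex and its neighbours have at most
$\Delta(\Delta+1)\leq2\Delta^2$ points, so at least $2M-2t-4\Delta^2$
ordered pairs remain. As $u$ and $v$ are adjacent, none of these uses a
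point of $u$ or of $v$.

For each remaining $(a,b)$, replace $xy$ and $ab$ by $xa$ and $yb$. The
two new edges are not loops and were not present before. They differ from
each other, since only the first contains $u$. So the result is a simple
matching containing $F$. It determines $a$ and $b$, as the partners of
$x$ and $y$, and hence it determines $m$. Thus the simple matchings
containing $F$ are at least $2M-2t-4\Delta^2$ times as numerous as those
containing both $F$ and $xy$.
\end{proof}

\section{Subcritical percolation}\label{sub}

Here we prove Theorem~\ref{mixed}(i), so assume that $pL''(1)<L'(1)$ and
that $n$ is large. Put
\[
\ell=\lfloor n^{2/3}\rfloor,\qquad N=2M-2\ell-4\Delta^2,\qquad
S=\sum_v d_v(d_v-1).
\]
By Lemma~\ref{degrees}, $N/n\to L'(1)$ and $pS/N\to pL''(1)/L'(1)<1$.

Let $Y$ be the number of paths $v_0v_1\ldots v_k$ in $G'(n)$ with
$1\leq k\leq\ell$, where the two directions of a path are counted
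separately. A potential path with $k$ edges is specified by a point at
each end and an ordered pair of distinct points at each inner vertex.
There are at most $(2M)^2S^{k-1}$ choices. By $k$ applications of
Lemma~\ref{switch}, the $k$ pairs of such a path all lie in $\pi$ with
probability at most $N^{-k}$. The path then survives the percolation with
probability $\alpha^{k+1}\beta^k\leq p^k$. Therefore
\[
\ex[Y]\leq\frac{4M^2}{N}\sum_{k\geq1}\left(\frac{pS}{N}\right)^{k-1}
=O(n).
\]
If $|L_1|>\ell$, then $G'(n)$ contains a tree on $\ell+1$ vertices. Each
ordered pair of distinct vertices of this tree is joined in it by a path
with at most $\ell$ edges, so $Y\geq\ell^2$. By Markov's inequality,
\[
\p[\,|L_1|>\ell\,]\leq\ex[Y]/\ell^2=O(n^{-1/3}),
\]
which proves Theorem~\ref{mixed}(i).

\section{Supercritical percolation}\label{super}

We now prove Theorem~\ref{mixed}(ii), so assume that $pL''(1)>L'(1)$.
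Since $(L'(1)-L'(s))/(1-s)\to L''(1)$ as $s\uparrow1$, we can fix
$s\in(0,1)$ with $p(L'(1)-L'(s))>(1-s)L'(1)$, that is, with
\[
s^{-1}\bigl((1-p)L'(1)+pL'(s)\bigr)<L'(1).
\]
We can then fix $\delta>0$ small enough, and $\rho<1$ close enough to
$1$, that $2\delta<L'(1)$ and
\begin{equation}\label{choice}
\frac{s^{-1}\bigl((1-p)L'(1)+pL'(s)\bigr)+s^{-2}\sqrt{2\delta B}}
{L'(1)-2\delta}<\rho .
\end{equation}
In this section we put $\ell=\lceil\delta n\rceil$ and
$N=2M-2\delta n-4\Delta^2$. Thus $N/n\to L'(1)-2\delta$, and we take $n$
large enough that $N>0$.

We expose $\ell$ pairs of $\pi$, one at a time, and \emph{accept} some
vertices along the way. A point is \emph{free} if it is in no exposed
pair, and a vertex is \emph{new} if all its points are free. A free point
of an accepted vertex is \emph{active}. At the start nothing is exposed
or accepted. Each step is as follows.
\begin{itemize}
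\item Let $x$ be the first active point or, if there is none, the first
free point. Expose the pair $xy\in\pi$, and let $v$ be the vertex of $y$.
\item If $v$ was new before this step, look at the coins of $v$ and of
$xy$, and accept $v$ if both succeed. Otherwise do nothing more.
\end{itemize}

At all times, \emph{the active points lie in a single component of}
$G'(n)$. Indeed, points become active only when their vertex $v$ is
accepted. If $x$ was active in that step, then the coins of $xy$ and of
its two vertices have all succeeded, so $v$ is adjacent in $G'(n)$ to the
vertex of $x$. If $x$ was not active, then there are no active points
besides those of $v$.

Let $X_t$ be the number of active points after $t$ steps, so that
$X_0=0$.

\begin{lemma}\label{decay}
For all large $n$ we have $\ex[s^{X_\ell}]\leq\rho^{\ell}$.
\end{lemma}
\begin{proof}
Let $t<\ell$, so that $t<\delta n$, and condition on the history
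$\mathcal H_t$ of the first $t$ steps. Our rules are deterministic, so
this amounts to conditioning on $F\subseteq\pi$, where $F$ is the set of
exposed pairs, and on the values of the coins already looked at. By
Lemma~\ref{switch}, in the next step each point is the partner $y$ of $x$
with probability at most $1/N$. There are two cases.

Suppose that the vertex $v$ of $y$ is new. Then neither its coin nor that
of $xy$ has been looked at, so $v$ is accepted with probability
$\alpha\beta=p$, in which case its other $d_v-1$ points become active.
The only active point that can be lost is $x$. Hence
$X_{t+1}-X_t\geq d_v-2$ if $v$ is accepted, and $X_{t+1}-X_t\geq-1$ if it
is not.

Suppose that $v$ is not new. Then $X_{t+1}-X_t\geq-2$. There are at most
$2t\leq2\delta n$ such vertices, and by (\ref{CS}) they have at most
$n\sqrt{2\delta B}$ points.

Summing over $y$ and recalling that $s<1$, we obtain
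\[
\ex\bigl[s^{X_{t+1}-X_t}\mid\mathcal H_t\bigr]\leq
\frac1N\left(s^{-1}\sum_{v\in V_n}d_v\bigl(1-p+ps^{d_v-1}\bigr)
+s^{-2}n\sqrt{2\delta B}\right).
\]
This bound depends neither on $t$ nor on $\mathcal H_t$, and by
Lemma~\ref{degrees} it converges to the left-hand side of
(\ref{choice}). So for large $n$ we have
$\ex[s^{X_{t+1}}]\leq\rho\,\ex[s^{X_t}]$ for every $t<\ell$, and the
lemma follows.
\end{proof}

If $|L_1|\leq\eps n$, then the active points belong to at most $\eps n$
vertices, and (\ref{CS}) gives $X_\ell\leq n\sqrt{\eps B}$. By Markov's
inequality and Lemma~\ref{decay},
\[
\p[\,|L_1|\leq\eps n\,]
\leq\p\bigl[s^{X_\ell}\geq s^{n\sqrt{\eps B}}\bigr]
\leq\bigl(\rho^{\delta}s^{-\sqrt{\eps B}}\bigr)^n .
\]
For a small enough $\eps>0$ we have $\rho^\delta s^{-\sqrt{\eps B}}<1$.
This completes the proof of Theorem~\ref{mixed}, and with it the proof of
Theorem~\ref{main}.

\medskip
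\noindent{\bf Remark.}
For the divergent case mentioned in Section~\ref{power}, replace
(\ref{sparse}) by the assumption $2M/n\to L'(1)\in(0,\infty)$, and allow
$L''(1)=\infty$. Let $H(k)$ be the largest number of points in a set of
at most $k$ vertices, and let $h(\theta)=\limsup_n H(\theta n)/n$. For
every $K$ we have $h(\theta)\leq K\theta+\sum_{i>K}i\la_i$, so
$h(\theta)\to0$ as $\theta\to0$. In particular $\Delta=H(1)=o(n)$, and
hence $H(\Delta+1)=o(n)$. The proof of Lemma~\ref{switch} is valid with
$2H(\Delta+1)$ in place of $4\Delta^2$. Statement (\ref{CS}) holds for
large $n$ with $h(\theta)+\theta$ in place of $\sqrt{\theta B}$. Finally,
$\frac1n\sum_v d_vs^{d_v-1}\to L'(s)$ still holds, because
$is^{i-1}\to0$ as $i\to\infty$. With these two substitutions, the
argument of this section proves Theorem~\ref{mixed}(ii) under the weaker
assumption. When $L''(1)=\infty$ it applies to every $p>0$, so
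$p_c^{bond}=p_c^{site}=0$.

\begin{thebibliography}{99}

\bibitem{BC} E.~A. Bender and E.~R. Canfield, The asymptotic number of
labeled graphs with given degree sequences, \emph{J. Combin. Theory
Ser.~A} 24 (1978), 296--307.

\bibitem{B} B. Bollob\'as, A probabilistic proof of an asymptotic formula
for the number of labelled regular graphs, \emph{European J. Combin.} 1
(1980), 311--316.

\bibitem{BR} B. Bollob\'as and O. Riordan, An old approach to the giant
component problem, \emph{J. Combin. Theory Ser.~B} 113 (2015), 236--260.

\bibitem{BJM} T. Britton, S. Janson and A. Martin-L\"of, Graphs with
specified degree distributions, simple epidemics, and local vaccination
strategies, \emph{Adv. Appl. Probab.} 39 (2007), 922--948.

\bibitem{CNSW} D.~S. Callaway, M.~E.~J. Newman, S.~H. Strogatz and
D.~J. Watts, Network robustness and fragility: percolation on random
graphs, \emph{Phys. Rev. Lett.} 85 (2000), 5468--5471.

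\bibitem{CEbAH} R. Cohen, K. Erez, D. ben-Avraham and S. Havlin,
Resilience of the Internet to random breakdowns, \emph{Phys. Rev. Lett.}
85 (2000), 4626--4628.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random
graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{F} N. Fountoulakis, Percolation on sparse random graphs with
given degree sequence, \emph{Internet Math.} 4 (2007), 329--356;
arXiv:math/0703269.

\bibitem{FJP} N. Fountoulakis, F. Joos and G. Perarnau, Percolation on
random graphs with a fixed degree sequence, \emph{SIAM J. Discrete Math.}
36 (2022), 1--46.

\bibitem{GO} P. Gao and Y. Ohapkin, Subgraph probability of random graphs
with specified degrees and applications to chromatic number and
connectivity, arXiv:2007.02216.

\bibitem{Goe} A. Goerdt, The giant component threshold for random regular
graphs with edge faults, \emph{Theoret. Comput. Sci.} 259 (2001),
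307--321.

\bibitem{J1} S. Janson, On percolation in random graphs with given vertex
degrees, \emph{Electron. J. Probab.} 14 (2009), 86--118.

\bibitem{J2} S. Janson, The probability that a random multigraph is
simple, \emph{Combin. Probab. Comput.} 18 (2009), 205--225.

\bibitem{J3} S. Janson, Susceptibility of random graphs with given vertex
degrees, \emph{J. Comb.} 1 (2010), 357--387; arXiv:0911.2636.

\bibitem{JL} S. Janson and M.~J. Luczak, A new approach to the giant
component problem, \emph{Random Structures Algorithms} 34 (2009),
197--216.

\bibitem{JPRR} F. Joos, G. Perarnau, D. Rautenbach and B. Reed, How to
determine if a random graph with a fixed degree sequence has a giant
component, \emph{Probab. Theory Related Fields} 170 (2018), 263--310.

\bibitem{KS} M. Krivelevich and B. Sudakov, The phase transition in
random graphs: a simple proof, \emph{Random Structures Algorithms} 43
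(2013), 131--138.

\bibitem{McK} B.~D. McKay, Subgraphs of random graphs with specified
degrees, \emph{Congr. Numer.} 33 (1981), 213--223.

\bibitem{MW} B.~D. McKay and N.~C. Wormald, Asymptotic enumeration by
degree sequence of graphs with degrees $o(n^{1/2})$, \emph{Combinatorica}
11 (1991), 369--382.

\bibitem{MR} M. Molloy and B. Reed, A critical point for random graphs
with a given degree sequence, \emph{Random Structures Algorithms} 6
(1995), 161--179.

\end{thebibliography}

\end{document}
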